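\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\lfp}{\mathsf{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Out}{\mathsf{O}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\avg}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Optimal strategies in concurrent reachability games\\ via a maximum principle}
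\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Bordais, Bouyer and Le Roux on concurrent reachability games with finitely many states.

The first theorem describes, by a double fixed point, the states from which the reaching player has an optimal strategy. It also provides one positional strategy that is optimal from these states and $\eps$-optimal from the others. The second characterizes the local interactions that can be assembled freely without ever losing the existence of optimal strategies.

Both follow from one observation: if a positional strategy locally dominates a valuation but does not guarantee it, then the opponent can confine the play to states where the shortfall is largest. The proofs use no end components, no martingale convergence and no auxiliary games. The first also covers countably many actions for the reaching player.
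\end{abstract}

\section{Introduction}

\paragraph{Concurrent reachability games.}
Two players, $\A$ and $\B$, move a token on a finite set of states. Each state carries a table, called its local interaction. In every round Player $\A$ selects a row and Player $\B$ a column, simultaneously and possibly at random, and the selected cell determines the distribution of the next state. Player $\A$ wins if the token reaches a target $\top$. The value of a state is the supremum of the winning probabilities that she can guarantee from it. A strategy is positional if it looks only at the current state.

\begin{figure}[h]
\[
q_0:\quad\begin{bmatrix} q_0 & \top\\ \top & \bot\end{bmatrix}
\]
\caption{A game with absorbing states $\top$ and $\bot$. Each cell names the next state.}
\label{fig:snowball}
\end{figure}

\paragraph{Optimal and almost-optimal strategies.}
Everett~\cite{Everett} showed that Player $\A$ has positional $\eps$-optimal strategies for every $\eps>0$, but may have no optimal strategy. In Figure~\ref{fig:snowball}, she wins with probability at least $1-\eps$ by giving weight $\eps$ to the bottom row in each round, so $q_0$ has value $1$. Yet Player $\B$ defeats any attempt to win with probability $1$: he plays left while the bottom row has weight $0$, and right as soon as it has positive weight. A state from which an optimal strategy does exist is called \emph{maximizable}.

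\paragraph{Our contribution.}
We reprove the two main results of Bordais, Bouyer and Le Roux~\cite{BBL}.
\begin{enumerate}
\item A double fixed point gives exactly the maximizable states. For every $\eps>0$, some positional strategy is optimal from all of them and $\eps$-optimal from the other states. This is \cite[Theorem~28]{BBL}, and Theorem~\ref{thm:positional} below.
\item All states of all games built from a given set of local interactions are maximizable if and only if each of these interactions is \emph{reach-maximizable}. This is \cite[Theorem~36]{BBL}, and Theorem~\ref{thm:forms} below.
\end{enumerate}
The simplification comes from three changes.

First, to verify a positional strategy, \cite{BBL} analyzes end components and bottom strongly connected components, and compares the strategy with a sequence of hybrid strategies. We only look at a state where the strategy falls shortest of its goal (Proposition~\ref{prop:trap}).

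Second, the $\eps$-optimal part needs a valuation, close to the value, that one round of play strictly improves. In~\cite{BBL} it comes from an inductive perturbation argument. We observe that every sufficiently late term of a damped value iteration will do (Lemma~\ref{lem:lfp}).

Third, the hard direction of the second theorem no longer passes through the first. Proposition~\ref{prop:trap} shows directly that it suffices to play, at each state, a locally optimal move of maximal support (Lemma~\ref{lem:rm}).

All proofs are given in full. They assume neither determinacy, nor the minimax theorem, nor Everett's theorem.

\paragraph{Related work.}
The closest simplification we know of is by Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST}. They reprove the existence of the positional strategy in the first theorem, and extend it to countable action sets for Player $\A$. They proceed through submartingale convergence, optimal strategies for safety objectives, finite-horizon approximations, and ``leaky'' games that reduce reachability to safety. We need none of these steps. We obtain their extension at no cost (see also Remark~\ref{rem:actions}), together with the fixed-point characterization and the second theorem. Earlier, Flesch, Predtetchinski and Sudderth~\cite{FPS} showed that optimal strategies can be replaced by stationary ones in positive stochastic games with finitely many states and finitely many actions for the minimizer. Chatterjee, de Alfaro and Henzinger~\cite{CdAH} gave a combinatorial proof of Everett's theorem for reachability, based on end components.

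Several ingredients below are borrowed. From~\cite{BBL} we keep the definitions, the way the strategy of Lemma~\ref{lem:sufficient} is assembled, the counter-strategy of Lemma~\ref{lem:necessary}, the game of Lemma~\ref{lem:three}, and the type of partial valuation used in Lemma~\ref{lem:rm}. Proposition~\ref{prop:trap} is in substance a contrapositive of \cite[Propositions~17 and~18]{BBL}; our proof of it adapts the classical maximum principle for Markov chains. Valuations that are strictly improved in one round go back to Everett~\cite{Everett}, and discounting to Shapley~\cite{Shapley}. Local inequalities combined with a ranking also serve as certificates for Markov decision processes~\cite{Cert}. Playing a move of maximal support within a restricted set of moves is a familiar device; see \cite{FTV,AHK} and, recently, \cite{ABH}.

\section{Preliminaries}

We write $\Dist(X)$ for the set of probability distributions on a countable set $X$, and $\Supp(\mu)$ for the support of $\mu$. For a bounded function $g:X\to\mathbb{R}$, let $\avg{\mu}{g}:=\sum_{x}\mu(x)g(x)$. Functions are compared pointwise, and a \emph{valuation} is a function with values in $[0,1]$. An average reaches an upper bound only if all its terms do:
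\begin{equation}\label{eq:avg}
\text{if } g\le c \text{ on } \Supp(\mu) \text{ and } \avg{\mu}{g}\ge c, \text{ then } g=c \text{ on } \Supp(\mu).
\end{equation}

\section{Game forms}

\begin{definition}[Game form]
A \emph{game form} $\F=\langle A,B,\Out,\varrho\rangle$ consists of a non-empty countable set $A$ of actions for Player $\A$, a non-empty finite set $B$ of actions for Player $\B$, a set $\Out$ of outcomes, and a map $\varrho:A\times B\to\Out$. It is \emph{finite} if $A$ is finite. A \emph{move} of a player is a distribution on that player's actions. For a valuation $\nu$ of $\Out$, let
\[
\val_\F(\nu):=\sup_{\sigma\in\Dist(A)}\ \min_{b\in B}\ \sum_{a\in A}\sigma(a)\,\nu(\varrho(a,b)).
\]
A move $\sigma$ attaining the supremum is \emph{optimal} for $\nu$. An action $b$ attaining the minimum for $\sigma$ is a \emph{best response} to $\sigma$.
\end{definition}

If $\nu\le\nu'+c$ for a constant $c\ge0$, then clearly $\val_\F(\nu)\le\val_\F(\nu')+c$. So $\val_\F$ is monotone and $1$-Lipschitz for the supremum norm.

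\begin{definition}[Partial valuation]
Let $E\subseteq\Out$ and $\alpha:\Out\setminus E\to[0,1]$. For $y\in[0,1]$, let $\alpha[y]$ be the extension of $\alpha$ that equals $y$ on $E$, and let $f_\alpha(y):=\val_\F(\alpha[y])$. The least fixed point of the monotone map $f_\alpha:[0,1]\to[0,1]$ is denoted $v_\alpha$.
\end{definition}

Since $f_\alpha$ is $1$-Lipschitz and fixes $v_\alpha$,
\begin{equation}\label{eq:above}
f_\alpha(y)\le y\qquad\text{for all } y\in[v_\alpha,1].
\end{equation}

\section{Concurrent reachability games}

\begin{definition}[Game]
A \emph{game} consists of a finite set $Q$ of states, a target $\top\in Q$ and, for each $q\in Q$, a game form $\F_q=\langle A_q,B_q,\Out_q,\varrho_q\rangle$ with a map $d_q:\Out_q\to\Dist(Q)$. If the move $\sigma$ and the action $b$ are played at $q$, the next state has distribution
\[
p(q,\sigma,b):=\sum_{a\in A_q}\sigma(a)\,d_q(\varrho_q(a,b)).
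\]
The target is absorbing: from $\top$, the next state is always $\top$.
\end{definition}

The games of~\cite{BBL} are of this kind, with finite forms whose outcomes are the Nature states.

\begin{definition}[Strategies and values]
A \emph{strategy} of a player maps each history $\pi\in Q^+$ to a move of that player at the last state of $\pi$. It is \emph{positional} if this move depends only on the last state. For a strategy $\s$ of Player $\A$, let $\chi_\s(q)$ be the infimum, over the strategies of Player $\B$, of the probability of reaching $\top$ from $q$. The \emph{value} of $q$ is $\chi(q):=\sup_\s\chi_\s(q)$. The strategy $\s$ is \emph{optimal} from $q$ if $\chi_\s(q)=\chi(q)$, and \emph{$\eps$-optimal} from $q$ if $\chi_\s(q)\ge\chi(q)-\eps$. A state is \emph{maximizable} if some strategy is optimal from it, and \emph{sub-maximizable} otherwise.
\end{definition}

We fix a game. For a valuation $v$ of $Q$, set $\Delta(v)(\top):=1$ and, for $q\ne\top$,
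\[
\Delta(v)(q):=\sup_{\sigma\in\Dist(A_q)}\ \min_{b\in B_q}\ \avg{p(q,\sigma,b)}{v}
=\val_{\F_q}\bigl(o\mapsto\avg{d_q(o)}{v}\bigr).
\]
The operator $\Delta$ is monotone and continuous. We construct its least fixed point in a way that also yields the approximations we need.

\begin{lemma}\label{lem:lfp}
The operator $\Delta$ has a fixed point $\lfp$ with the following properties.
\begin{enumerate}
\item[(i)] Every valuation $w$ with $\Delta(w)\le w$ satisfies $\lfp\le w$.
\item[(ii)] For every $\eps>0$ there is a valuation $w$ such that $\lfp-\eps\le w\le\lfp$, and $w(q)<\Delta(w)(q)$ whenever $\lfp(q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_0:=0$ and $w_n:=(1-2^{-n})\,\Delta(w_{n-1})$. By induction this sequence is non-decreasing, and it stays below every $w$ with $\Delta(w)\le w$. Its limit $\lfp$ is a fixed point by continuity, and satisfies~(i). Monotonicity gives $w_n\le(1-2^{-n})\,\Delta(w_n)$, so $w_n(q)<\Delta(w_n)(q)$ whenever $w_n(q)>0$. As $Q$ is finite, $w_n$ satisfies~(ii) for all large $n$.
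\end{proof}

The next lemma is standard. We write $\s^q$ for the residual strategy $\pi\mapsto\s(q\pi)$.

\begin{lemma}\label{lem:step}
Every strategy $\s$ of Player $\A$ satisfies $\chi_\s\le\lfp$ and, for all $q\in Q$,
\begin{equation}\label{eq:step}
\chi_\s(q)=\min_{b\in B_q}\ \avg{p(q,\s(q),b)}{\chi_{\s^q}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta(\lfp)=\lfp$, after any history $\pi$ ending in a state $r$, Player $\B$ has an action $b$ with $\avg{p(r,\s(\pi),b)}{\lfp}\le\lfp(r)$. If he always plays such an action from $q$, the expectation of $\lfp$ after $n$ rounds is at most $\lfp(q)$. As $\lfp(\top)=1$, so is the probability of having reached $\top$. Letting $n\to\infty$ gives $\chi_\s(q)\le\lfp(q)$.

For~\eqref{eq:step}, condition on the first round. Player $\B$ chooses a first move and, separately for each next state $r$, a continuation. The infimum over the continuations from $r$ is $\chi_{\s^q}(r)$. What remains is linear in his first move, hence minimized by a single action.
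\end{proof}

\section{Key proposition}

\begin{definition}[Local domination]
A positional strategy $\s$ of Player $\A$ \emph{locally dominates} a valuation $v$ of $Q$ if $\avg{p(q,\s(q),b)}{v}\ge v(q)$ for all $q\in Q$ and $b\in B_q$. It \emph{guarantees} $v$ if $\chi_\s\ge v$.
\end{definition}

In Figure~\ref{fig:snowball}, always playing the top row locally dominates the value without guaranteeing it, because Player $\B$ can keep the token in $q_0$. Every failure has this shape.

\begin{proposition}\label{prop:trap}
Suppose that a positional strategy $\s$ locally dominates $v$ but does not guarantee it. Then there are a non-empty set $C\subseteq Q\setminus\{\top\}$, a number $x>0$ and actions $b_q\in B_q$ such that
\[
v(q)=x\quad\text{and}\quad\Supp\bigl(p(q,\s(q),b_q)\bigr)\subseteq C\qquad\text{for all } q\in C.
\]
\end{proposition}

\begin{proof}
Let $g:=v-\chi_\s$ and $\gamma:=\max g>0$. Among the states where $g=\gamma$, let $x$ be the largest value of $v$, and let $C$ be the set of those where $v=x$. Then $x\ge\gamma>0$, and $\top\notin C$ since $\chi_\s(\top)=1$.

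Let $q\in C$. As $\s^q=\s$, equation~\eqref{eq:step} gives an action $b_q$ such that $\mu:=p(q,\s(q),b_q)$ satisfies $\avg{\mu}{\chi_\s}=\chi_\s(q)$. Local domination gives $\avg{\mu}{v}\ge v(q)=x$, and subtracting gives $\avg{\mu}{g}\ge\gamma$. By~\eqref{eq:avg}, $g=\gamma$ on $\Supp(\mu)$. Hence $v\le x$ on $\Supp(\mu)$ and, by~\eqref{eq:avg} again, $v=x$ there. So $\Supp(\mu)\subseteq C$.
\end{proof}

\section{Maximizable states and positional strategies}\label{sec:positional}

We recall the double fixed point of~\cite{BBL}.

\begin{definition}[Efficient moves]
A move $\sigma$ of Player $\A$ at $q$ is \emph{locally optimal} if $\avg{p(q,\sigma,b)}{\lfp}\ge\lfp(q)$ for all $b\in B_q$. The actions $b$ that give equality are then called \emph{tight}. For $G,X\subseteq Q$, a locally optimal move $\sigma$ is \emph{efficient for $(G,X)$} if, for every tight $b$, the support of $p(q,\sigma,b)$ meets $G$ and avoids $X$.
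\end{definition}

For $q\neq\top$, the locally optimal moves are the optimal moves of $\F_q$ for the valuation $o\mapsto\avg{d_q(o)}{\lfp}$, and the tight actions are the best responses to them. In~\cite{BBL}, the conditions on $G$ and $X$ are called being progressive and not being risky.

\begin{definition}[Secure and bad states]
For $X\subseteq Q$, let $\Sec_0(X):=\{\top\}$ and
\[
\Sec_{i+1}(X):=\Sec_i(X)\cup\{q\in Q\setminus X\mid \text{some move at $q$ is efficient for }(\Sec_i(X),X)\}.
\]
Let $\Sec_\infty(X):=\bigcup_i\Sec_i(X)$ and $\Sec(X):=\Sec_\infty(X)\cup\lfp^{-1}(0)$. Finally, let $\Bad_0:=\emptyset$, $\Bad_{i+1}:=Q\setminus\Sec(\Bad_i)$ and $\Bad:=\bigcup_i\Bad_i$.
\end{definition}

By induction on $i$, enlarging $X$ can only shrink $\Sec_i(X)$. So the sequence $(\Bad_i)$ is non-decreasing and, $Q$ being finite, $\Bad=Q\setminus\Sec(\Bad)$.

\begin{lemma}\label{lem:sufficient}
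For every $\eps>0$ there is a positional strategy $\s$ with $\chi_\s=\lfp$ on $\Sec(\Bad)$ and $\chi_\s\ge\lfp-\eps$ on $\Bad$.
\end{lemma}

\begin{proof}
The \emph{rank} of $q\in\Sec_\infty(\Bad)$ is the least $i$ with $q\in\Sec_i(\Bad)$. Let $R:=\Sec_\infty(\Bad)\setminus\{\top\}$. For $q\in R$ of rank $i$, let $\s(q)$ be efficient for $(\Sec_{i-1}(\Bad),\Bad)$. Decreasing $\eps$ if necessary, we may assume that $\avg{p(q,\s(q),b)}{\lfp}>\lfp(q)+\eps$ for the finitely many pairs $(q,b)$ with $q\in R$ and $b$ not tight.

Take $w$ from Lemma~\ref{lem:lfp}(ii). For $q\in\Bad$ we have $q\ne\top$ and $\lfp(q)>0$, so we can choose $\s(q)$ with $\avg{p(q,\s(q),b)}{w}>w(q)$ for all $b$. At the remaining states, $\s$ is arbitrary. Let $v$ equal $w$ on $\Bad$ and $\lfp$ elsewhere, so that $\lfp-\eps\le w\le v$. Since $\chi_\s\le\lfp$, it suffices to show that $\s$ guarantees $v$.

For $q\in\Bad\cup R$ and $b\in B_q$, write $\mu:=p(q,\s(q),b)$. There are three cases.
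\begin{enumerate}
\item[(a)] If $q\in\Bad$, then $\avg{\mu}{v}\ge\avg{\mu}{w}>w(q)=v(q)$.
\item[(b)] If $q\in R$ and $b$ is not tight, then $\avg{\mu}{v}\ge\avg{\mu}{\lfp}-\eps>\lfp(q)=v(q)$.
\item[(c)] If $q\in R$ and $b$ is tight, then $\Supp(\mu)$ avoids $\Bad$, so $\avg{\mu}{v}=\avg{\mu}{\lfp}=v(q)$. Moreover, $\Supp(\mu)$ contains a state of smaller rank than $q$.
\end{enumerate}
Any other state $q$ is $\top$ or has $v(q)=0$. Hence $\s$ locally dominates $v$.

If $\s$ does not guarantee $v$, take $C$ and $(b_q)$ from Proposition~\ref{prop:trap}; note that $C\subseteq\Bad\cup R$. As $v$ is constant on $C$, each pair $(q,b_q)$ gives $\avg{\mu}{v}=v(q)$, and so falls under~(c). Thus every state of $C$ has a rank, and $C$ contains a state of smaller rank. This is absurd.
\end{proof}

Lemmas~\ref{lem:step} and~\ref{lem:sufficient} give $\chi=\lfp$, which we use from now on.

\begin{lemma}\label{lem:necessary}
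If $X$ contains no maximizable state, then $\Sec(X)$ contains every maximizable state.
\end{lemma}

\begin{proof}
Let $S:=\Sec_\infty(X)$, and let $\s$ be optimal from a state $q\notin S$. We must show that $\lfp(q)=0$. Write $\mu_b:=p(q,\s(q),b)$. By Lemma~\ref{lem:step},
\[
\lfp(q)=\chi_\s(q)\le\avg{\mu_b}{\chi_{\s^q}}\le\avg{\mu_b}{\lfp}\qquad\text{for all } b\in B_q.
\]
So $\s(q)$ is locally optimal. If $b$ is tight, then~\eqref{eq:avg}, applied to $\chi_{\s^q}-\lfp\le0$, shows that $\s^q$ is optimal from every state of $\Supp(\mu_b)$. In particular $\Supp(\mu_b)$ avoids $X$. Now $q\notin X\cup S$, and $S=\Sec_i(X)$ for large $i$, so $\s(q)$ is not efficient for $(S,X)$. Hence $\Supp(\mu_b)$ avoids $S$ for some tight $b$.

When Player $\B$ plays this action, the next state is again outside $S$, and the residual strategy is again optimal from it. He can therefore repeat the argument forever, and the play never visits $\top\in S$. Thus $\lfp(q)=\chi_\s(q)=0$.
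\end{proof}

The two lemmas together give the first theorem.

\begin{theorem}[{\cite[Theorem~28]{BBL}}]\label{thm:positional}
The maximizable states are those of $\Sec(\Bad)$, and the sub-maximizable states are those of $\Bad$. For every $\eps>0$, Player $\A$ has a positional strategy that is optimal from every maximizable state and $\eps$-optimal from every other state.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:necessary} and induction on $i$, no $\Bad_i$ contains a maximizable state, and so neither does $\Bad$. Lemma~\ref{lem:sufficient} gives the rest.
\end{proof}

\begin{remark}\label{rem:actions}
In~\cite{KMST}, histories also record the actions played. The proof applies to that model too. The term minimized in~\eqref{eq:step} becomes $\sum_a\s(q)(a)\,\avg{p(q,a,b)}{\chi_{\s^{(q,a,b)}}}$, where $\s^{(q,a,b)}$ is the residual after the first round. For positional $\s$ this changes nothing. In Lemma~\ref{lem:necessary}, equality for a tight $b$ still says that, with probability one, the residual is optimal from the next state.
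\end{remark}

\section{Reach-maximizable game forms}

In this section all game forms are finite. A game is \emph{built from} a set $\G$ of forms if $\F_q\in\G$ for every state $q$. The maps $d_q$, which attach Nature states to the outcomes, are arbitrary.

\begin{definition}[Reach-maximizable form \cite{BBL}]
A form $\F=\langle A,B,\Out,\varrho\rangle$ is \emph{reach-maximizable} (RM) if, for every $E\subseteq\Out$ and every $\alpha:\Out\setminus E\to[0,1]$ with $v_\alpha>0$, there is a move $\sigma$, optimal for $\alpha[v_\alpha]$, such that $\varrho(\Supp(\sigma),b)\not\subseteq E$ for every best response $b$ to $\sigma$.
\end{definition}

\begin{lemma}\label{lem:three}
If $\F$ is not RM, then some three-state game built from $\{\F\}$ has a sub-maximizable state.
\end{lemma}

\begin{proof}
Let $E$ and $\alpha$ violate the definition. Take a state $q_0$ and two absorbing states $\top$ and $\bot$, all three with form $\F$. At $q_0$, the outcomes in $E$ lead back to $q_0$, and an outcome $o\notin E$ leads to $\top$ with probability $\alpha(o)$ and to $\bot$ otherwise. We have $\lfp(\bot)=\chi(\bot)=0$. The valuation $(y,1,0)$ of $(q_0,\top,\bot)$ is fixed by $\Delta$ exactly when $f_\alpha(y)=y$. Hence $\lfp(q_0)=v_\alpha>0$, and $\lfp$ values the outcomes at $q_0$ by $\alpha[v_\alpha]$.

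By the choice of $\alpha$, every locally optimal move at $q_0$ has a tight action that leads back to $q_0$ with probability one. So $q_0$ never enters $\Sec_i(\emptyset)$, and it is sub-maximizable by Lemma~\ref{lem:necessary}.
\end{proof}

For the converse, note that the locally optimal moves at a state form a convex set, which is non-empty by compactness. By averaging one such move for each support that occurs, we obtain a locally optimal move whose support contains the supports of all the others. We say that it has \emph{maximal support}.

\begin{lemma}\label{lem:rm}
Suppose that every $\F_q$ is RM. Then any positional strategy $\s$ that plays a locally optimal move of maximal support at each state is optimal from every state.
\end{lemma}

\begin{proof}
The strategy $\s$ locally dominates $\lfp$. Suppose that it does not guarantee $\lfp$, and take $C$, $x$ and $(b_q)$ from Proposition~\ref{prop:trap}. For $q\in C$, let
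\[
E_q:=\{o\in\Out_q\mid\Supp(d_q(o))\subseteq C\},\qquad
\alpha_q(o):=\avg{d_q(o)}{\lfp}\quad\text{for } o\in\Out_q\setminus E_q.
\]
As $\lfp=x$ on $C$, the valuation $\alpha_q[x]$ is $o\mapsto\avg{d_q(o)}{\lfp}$. So in the form $\F_q$ we have $f_{\alpha_q}(x)=\Delta(\lfp)(q)=x$, whence $v_{\alpha_q}\le x$.

Any move $\sigma$ that is optimal for $\alpha_q[x]$ is locally optimal, so
\[
\varrho_q(\Supp(\sigma),b_q)\subseteq\varrho_q(\Supp(\s(q)),b_q)\subseteq E_q.
\]
Thus $b_q$ yields exactly $x$ against $\sigma$, and is a best response to it. Since $\F_q$ is RM and $x>0$, this rules out $v_{\alpha_q}=x$. Therefore $y:=\max_{q\in C}v_{\alpha_q}<x$.

Let $w$ equal $y$ on $C$ and $\lfp$ elsewhere, so that $w\le\lfp$. Outside $C$ we have $\Delta(w)\le\Delta(\lfp)=\lfp=w$. For $q\in C$, every outcome $o$ satisfies $\avg{d_q(o)}{w}\le\alpha_q[y](o)$, so~\eqref{eq:above} gives
\[
\Delta(w)(q)\le f_{\alpha_q}(y)\le y=w(q).
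\]
Lemma~\ref{lem:lfp}(i) now yields $\lfp\le w$, which contradicts $y<x$.
\end{proof}

Lemmas~\ref{lem:three} and~\ref{lem:rm} are the two directions of the second theorem.

\begin{theorem}[{\cite[Theorem~36]{BBL}}]\label{thm:forms}
Let $\G$ be a set of finite game forms. All states of all games built from $\G$ are maximizable if and only if every form in $\G$ is RM. In that case, each such game has a positional strategy that is optimal from all its states.
\end{theorem}

\section{Future work}

Bordais, Bouyer and Le Roux have since proved related results for B\"uchi and co-B\"uchi objectives~\cite{BBLBuchi} and for parity objectives~\cite{BBLParity}. The argument for Proposition~\ref{prop:trap} rests on the one-step equation~\eqref{eq:step}, which holds for these objectives as well. It would be interesting to know whether it shortens those proofs too.

\end{document}
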